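# One contraction for spatial birth and death processes: a short proof of the Garcia–Kurtz theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorem of Garcia and Kurtz gives existence, uniqueness and exponential ergodicity for infinite spatial birth and death processes under a weighted Lipschitz condition. We derive all three from a single contraction acting on birth rates. The proof needs no upper and lower processes and no Markov mapping theorem. The printed statement omits finiteness conditions that its proof uses. We state them and show that the theorem is false without them.

## 1. The theorem

### Setting

We use the setting of [GK], with death rate one. Let $S$ be a Polish space with a σ-finite measure $\beta$. Let $0\le c_1\le c_2\le\cdots$ be bounded continuous functions with $\sup_k c_k>0$ everywhere. Write $\langle\phi,\zeta\rangle=\int\phi\,d\zeta$.

The state space $\mathcal S$ consists of the counting measures $\zeta$ with $\langle c_k,\zeta\rangle<\infty$ for all $k$. Its topology is generated by the maps $\langle\phi,\cdot\rangle$, $\phi\in\mathcal C$, where $\mathcal C$ is the set of continuous functions dominated by a multiple of some $c_k$.

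The birth rate $\lambda:S\times\mathcal S\to[0,\infty)$ is Borel and satisfies the hypotheses of [GK, Theorem 2.13]:

- **(A1)** For each $k$, $\int c_k(x)\lambda(x,\zeta)\,\beta(dx)$ is bounded on compact subsets of $\mathcal S$.
- **(A2)** If $\langle c_k,|\zeta_n-\zeta|\rangle\to0$ for all $k$, then $\lambda(x,\zeta_n)\to\lambda(x,\zeta)$.
- **(A3)** There are Borel functions $a\ge 0$ and $c>0$ and a constant $M<\infty$ such that, with $w=1/c$,
$$|\lambda(x,\zeta+\delta_y)-\lambda(x,\zeta)|\le a(x,y),\qquad \int a(x,y)w(y)\,\beta(dy)\le Mw(x).$$

Let $N$ be a Poisson measure on $S\times\mathbb R\times[0,\infty)^2$ with mean $\beta(dx)\,ds\,e^{-r}dr\,du$. An atom $(x,s,r,u)$ proposes a birth at place $x$ and time $s$, with lifetime $r$. We fix a complete filtration such that the atoms with $s\le t$ are $\mathcal F_t$-measurable and the later atoms are independent of $\mathcal F_t$.

The initial data are a random $\eta_0\in\mathcal S$ and independent unit exponential lifetimes for its points, all $\mathcal F_0$-measurable. Let $\xi_t$ be the configuration of initial points still alive at time $t$.

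A *process* is adapted, càdlàg in $\mathcal S$, and has no fixed time of discontinuity. (The last property is automatic for solutions.) A *solution* is a process with $\eta=\Phi\eta$, where
$$(\Phi\zeta)_t=\xi_t+\sum_{(x,s,r,u)\in N}\mathbf 1\{0<s\le t<s+r,\ u\le\lambda(x,\zeta_{s-})\}\,\delta_x .$$

The generator is
$$LF(\zeta)=\int\big(F(\zeta+\delta_x)-F(\zeta)\big)\lambda(x,\zeta)\,\beta(dx)+\int\big(F(\zeta-\delta_x)-F(\zeta)\big)\,\zeta(dx).$$
A probability measure $\mu$ is *stationary for $L$* if $\int LF\,d\mu=0$ for all $F=e^{-\langle\phi,\cdot\rangle}$ with $0\le\phi\in\mathcal C$.

### The finiteness conditions

Garcia and Kurtz assert that there is a unique solution (Theorem 2.13). For $M<1$ they assert that the stationary distribution is unique and is approached exponentially fast (Theorems 3.3 and 3.10). They measure a random signed measure $\mu$ by
$$[\mu]=\sup_x\,c(x)\,E\int a(x,y)\,|\mu|(dy)\in[0,\infty].$$
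Call two processes *close* if $[\eta_t-\eta'_t]$ is bounded on bounded time intervals.

Read literally, these three theorems are false (Section 5). Their proofs use the following conditions tacitly.

- The Gronwall steps need the two solutions to be close.
- The Picard estimate needs $\Phi\xi$ to be close to $\xi$.
- The limit of the Picard iterates must stay in $\mathcal S$.
- The proof of Theorem 3.3 assumes $\lambda(x,\cdot)\le\Lambda(x)$ with $\int c_k\Lambda\,d\beta<\infty$, which is their (3.2). It then infers $\rho=0$ from $\rho\le M\rho$, which needs $\rho<\infty$. Here $\rho$ is the limit of a decreasing sequence with first term $[\Lambda\beta]$.

Fix a Borel function $\Lambda:S\to[0,\infty]$ with $\lambda(x,\cdot)\le\Lambda(x)$. The choice $\Lambda\equiv\infty$ is allowed. We use two conditions, the second of which implies the first.

- **(N)** $\int c_k\min(\Lambda,w)\,d\beta<\infty$ for all $k$.
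- **(B)** $\Lambda$ is finite, $\int c_k\Lambda\,d\beta<\infty$ for all $k$, and $[\Lambda\beta]<\infty$.

Condition (N) prevents explosion and allows unbounded rates. Condition (B) holds, for example, if $\lambda$ and $c$ are bounded and the $c_k$ are integrable.

**Theorem.** *Assume (A1)–(A3).*

**(a) Uniqueness and stability.** *Let $\eta,\eta'$ be close solutions whose initial data satisfy $[\xi_t-\xi'_t]\le De^{-t}$ for all $t\geq 0$, with $D<\infty$. Then*
$$[\eta_t-\eta'_t]\le De^{(M-1)t}.$$
*If the initial data agree, then $\eta=\eta'$ almost surely.*

**(b) Existence.** *Assume (N). If $\Phi\zeta$ is close to $\zeta$ for some process $\zeta$, then there is a solution close to $\zeta$.*

**(c) Exponential ergodicity.** *Assume (N), $M<1$ and $[\lambda(\cdot,\emptyset)\beta]<\infty$. There is a stationary solution $\bar\eta$ with $[\bar\eta_0]<\infty$. Let $\pi$ be the law of $\bar\eta_0$. Whenever $[\eta_0]<\infty$, there is exactly one solution with $[\eta_t]$ locally bounded. It converges in law to $\pi$, and*
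$$[\eta_t-\bar\eta_t]\le\big([\eta_0]+[\bar\eta_0]\big)\,e^{-(1-M)t}.$$
*If $S=\mathbb R^d$, $\beta$ is Lebesgue measure and $\lambda$ is translation invariant, then $\pi$ is invariant and ergodic under translations.*

**(d) Arbitrary initial laws.** *Assume (B). For every $\eta_0$ there is exactly one solution. If $M<1$, it converges in law to $\pi$, and $\pi$ is the unique stationary distribution for $L$.*

In (a) one can always use $D=[\eta_0]+[\eta_0']$ when this is finite. If common points share their lifetimes, one can use $D=[\eta_0-\eta_0']$, which gives the estimate of [GK] with the same rate.

The closeness conditions for uniqueness and existence are necessary as well as sufficient: equal solutions are close, and any solution can serve as $\zeta$. The choice in [GK] is $\zeta=\xi$.

Under (B), both $F$ and $LF$ are bounded. The marginal law of a stationary solution of the local martingale problem is therefore stationary for $L$, so (d) includes uniqueness in the sense of [GK, Theorem 3.3].

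## 2. Earlier proofs and what is new

The proof in [GK] has three parts:

1. Picard iteration on configuration-valued processes, with Gronwall's inequality.
2. A second construction for the stationary law, using coupled upper and lower processes after Kendall and Møller [KM].
3. A representation of solutions of the martingale problem as weak solutions, resting on Kurtz's Markov mapping theorem [Ku].

I know of no simpler proof in this generality, and recent papers [JKSZ, EHS] still rely on [GK]. Graphical constructions cover narrower classes of rates [FFG, Pe]. A lattice version with general death rates and explicit moment conditions is proved in [BKK], which also notes that processes with unbounded rates need not exist from every state. The closest method is the iteration on intensities of Brémaud and Massoulié [BM, Ma], continued in [BLM]. It treats existence of a stationary process and stability by separate arguments.

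**What is new.**

- One contraction replaces parts 1 and 2. Banach's theorem gives both the solution and the stationary process, and the same norm inequality gives uniqueness and the rate. Because the unknown is the birth rate, no limit of configuration-valued processes has to be constructed.
- Part 3 is replaced by a conditional expectation and a jump process with finitely many points.
- Convergence from *every* initial law is proved under (B). The estimate in [GK] says nothing when the initial distance is infinite.
- Three counterexamples show why the printed statement needs correcting.

**What is borrowed.** The one-step estimate is that of [GK, Lemmas 2.15 and 2.16] and [BM], and it is reproved below. The exponential time weight is Bielecki's [Bi]. Contracting on the points at finite distance from a given point is the device of [DM]. Conditionally averaged rates are standard; [JKSZ] uses them for Gibbs measures. The separate results of [GK] on nonconstant death rates and on monotone rates are neither used nor reproved.

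Our main tool is the **compensation formula** [JS, §II.1]. If $\bar N$ is the mean measure of $N$ and $H\ge0$ is predictable, then
$$E\int H\,dN=E\int H\,d\bar N.$$
It follows that $\int H\,dN<\infty$ a.s. whenever $\int H\,d\bar N<\infty$ a.s.: stop $H$ when its running $\bar N$-integral reaches $m$, and let $m\to\infty$.

## 3. Proof of (a), (b) and (c)

### The contraction

For $\zeta,\zeta'\in\mathcal S$,
$$|\lambda(x,\zeta)-\lambda(x,\zeta')|\le\int a(x,y)\,|\zeta-\zeta'|(dy).\tag{1}$$
For finite configurations, change one point at a time. In general, restrict both configurations to $B_k=\{c_k>1/k\}$, where they are finite. Then let $B_k\uparrow S$ and use (A2).

We treat two cases together.

- *Initial value case:* $I=(0,T]$ and $\gamma=M$.
- *Stationary case* (for $M<1$): $I=\mathbb R$, $\gamma=0$ and $\xi\equiv\emptyset$.

In both cases $q:=M/(1+\gamma)<1$.

A *field* is a predictable, finite random function $h(x,t)$ with $0\le h\le\Lambda$ that vanishes for $t\notin I$. It *accepts* the atoms with $s\in I$ and $u\le h(x,s)$. Let $\nu^h_t$ be the sum of $\delta_x$ over the accepted atoms with $s\le t<s+r$.

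Call $h$ *admissible* if
$$\int_{-\infty}^m\int_S e^{s}c_k(x)h(x,s)\,\beta(dx)\,ds<\infty\quad\text{a.s., for all }k,m.$$
An atom born at time $s$ survives until time $-m$ with probability at most $e^{m+s}$. So, by compensation, if $h$ is admissible then the accepted atoms alive at some time in $[-m,m]$ have finite total $c_k$-weight. Dominated convergence shows that $\nu^h$ is then a process.

For admissible $h$, define a new field by
$$\Psi h(x,t)=\lambda(x,\xi_{t-}+\nu^h_{t-}),\qquad t\in I.$$
In the initial value case, any process $\zeta$ has a *rate field* $g(x,t)=\lambda(x,\zeta_{t-})$, and $\Phi\zeta=\xi+\nu^g$ on $[0,T]$. This field is admissible by (A1), because a càdlàg path on $[0,T]$ has relatively compact range.

Put
$$Jf(x,t)=\int_{-\infty}^te^{s-t}f(x,s)\,ds,\qquad Af(x,t)=\int a(x,y)f(y,t)\,\beta(dy),$$
$$\|f\|=\sup_{x\in S,\ t\in I}c(x)\,e^{-\gamma t}\,E|f(x,t)|.$$

Two fields $g,h$ disagree about an atom only if $u$ lies between $g(x,s)$ and $h(x,s)$. The compensation formula therefore gives
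$$E|\nu^g_t-\nu^h_t|(dx)\le \big(JE|g-h|\big)(x,t)\,\beta(dx).\tag{2}$$
It also shows that fields at distance zero accept the same atoms a.s. We identify such fields.

By (1) and (2), $E|\Psi g-\Psi h|\le AJE|g-h|$. Since $Aw\le Mw$ and $Je^{\gamma t}=e^{\gamma t}/(1+\gamma)$, we obtain
$$\|AJf\|\le q\|f\|,\qquad\text{and hence}\qquad\|\Psi g-\Psi h\|\le q\|g-h\|.\tag{3}$$

**Lemma 1.** *Assume (N). If $g$ is admissible and $\|\Psi g-g\|<\infty$, then $\Psi^ng$ converges to an admissible fixed point $h$ with $\|h-g\|<\infty$.*

*Proof.* Let $X$ be the set of fields at finite distance from $g$. Each $h\in X$ satisfies $E|h-g|\le\min(\Lambda,Cw)$ for some $C$, and so is admissible by (N).

The space $X$ is complete. Indeed, if $\sum_n\|h_{n+1}-h_n\|<\infty$, then $h_n(x,t)$ converges a.s. for each $(x,t)$. The pointwise limit, set to $0$ where there is no finite limit, is a field. It is the limit in norm by Fatou's lemma.

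By (3), $\Psi$ is a contraction of $X$ into itself. Apply Banach's theorem. ∎

### Proof of (a)

Work in the initial value case. Let $h,h'$ be the rate fields of $\eta,\eta'$, and put $f=E|h-h'|$. By (1) and closeness, $\|f\|<\infty$. By (1) and (2),
$$f\le Dwe^{-t}+AJf .$$
The function $\varphi=Dwe^{(M-1)t}\mathbf 1_I(t)$ satisfies the reverse inequality on $I$, because
$$J\varphi=Dwe^{-t}\int_0^te^{Ms}ds,\qquad AJ\varphi\le Dwe^{-t}(e^{Mt}-1).$$
Hence $(f-\varphi)^+\le AJ(f-\varphi)^+$. By (3), the finite number $\|(f-\varphi)^+\|$ is at most $q$ times itself. So $f\le\varphi$, and (2) gives
$$[\eta_t-\eta'_t]\le De^{-t}+\sup_x c(x)\,AJ\varphi(x,t)\le De^{(M-1)t}.$$
For later use, (2) also gives
$$E|\nu^h_t-\nu^{h'}_t|\le\min\big(\Lambda,\ Dte^{(M-1)t}w\big)\,\beta.\tag{4}$$
If the initial data agree, take $D=0$. Then $f=0$, so the two solutions accept the same atoms. Since $T$ is arbitrary, this proves (a). ∎

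### Proof of (b)

Let $g$ be the rate field of $\zeta$ on $(0,T]$. Then $\Psi g$ is the rate field of $\Phi\zeta$, so $\|\Psi g-g\|<\infty$ by (1). Lemma 1 gives a fixed point $h$, and $\eta=\xi+\nu^h$ is a solution on $[0,T]$. By (2) and (A3) it is close to $\Phi\zeta=\xi+\nu^g$, and hence to $\zeta$. By (a), the solutions for different $T$ are consistent. ∎

*Remark.* Without (N), the iterates $\Psi^ng$ are still admissible by (A1), and they still converge to a field $h$. By (3), $h$ is a fixed point if it is admissible, and the rate field of any solution close to $\zeta$ equals $h$. So such a solution exists exactly when $h$ is admissible for every $T$. In (b), condition (N) serves only to guarantee this.

### Proof of (c)

Work in the stationary case. Take $g=\Psi0=\lambda(\cdot,\emptyset)$, which is admissible by (A1). Then
$$E|\Psi g-g|\le AJg\le[\lambda(\cdot,\emptyset)\beta]\,w,$$
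so Lemma 1 gives a fixed point $\bar h$. Put $\bar\eta=\nu^{\bar h}$. Since $E\bar h\le g+Cw$ for some $C$, we have $[\bar\eta_0]<\infty$.

Each iterate $\Psi^ng$ is a function of $N$ that commutes with time shifts. The same is then true of $\bar\eta$, which is therefore stationary. In the translation invariant case the construction also commutes with space shifts. Then $\bar\eta_0$ is a factor of a Poisson measure, so it is invariant and ergodic under translations.

Let $\mathcal G_t$ be the completed σ-field generated by the atoms with $s\le t$, with $r$ replaced by $\min(r,t-s)$. By induction the iterates are adapted to $(\mathcal G_t)$, and hence so is $\bar\eta$. Given $\mathcal G_t$, the remaining lifetimes of the atoms alive at time $t$ are independent unit exponentials. Thus $(\bar\eta_t)_{t\ge0}$ is a solution with initial data of the required form.

Now let $[\eta_0]<\infty$. By (2), $\Phi\emptyset$ is close to the empty process. So (b) and (a) give exactly one solution with $[\eta_t]$ locally bounded. It is close to $\bar\eta$, and (a) gives the stated rate.

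Finally, $\langle c_k,\xi_t\rangle\to0$ a.s. for any initial data. Together with (4), (N) and dominated convergence, this gives $\langle c_k,|\eta_t-\bar\eta_t|\rangle\to0$ in probability for every $k$. Hence $\eta_t$ converges in law to $\pi$. ∎

## 4. Proof of (d)

Assume (B). Every solution, and also $\Phi\xi$, lies between $\xi$ and $\xi+\nu^\Lambda$. Since $[\nu_t^\Lambda]\le[\Lambda\beta]$, all these processes are close to $\xi$. So (a) and (b) give existence and uniqueness for every $\eta_0$.

Now let $M<1$ and $I=\mathbb R$. The atoms with $s\le0$ do not enter $\Phi$, so we may take any given initial data to be independent of all of $N$. The next lemma says that approximate solutions approach $\bar\eta$.

**Lemma 2.** *Let $Z^k=\xi^k+\nu^{g_k}$, where the initial data are independent of $N$ and the fields $g_k$ vanish for $t\le0$. Suppose that for each $x$,*
$$\varepsilon_k(x):=\sup_{t>0}E|g_k(x,t)-\lambda(x,Z^k_t)|\to0\qquad(k\to\infty).$$
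*Then for each $j$, $\langle c_j,|Z^k_t-\bar\eta_t|\rangle\to0$ in probability as $t\to\infty$ and then $k\to\infty$.*

*Proof.* Put $f_k=E|g_k-\bar h|\le\Lambda$. By (1) and (2), for $t>0$,
$$f_k\le\varepsilon_k+AJf_k+E\big|\lambda(x,\xi^k_t+\bar\eta_t)-\lambda(x,\bar\eta_t)\big|.$$
By independence and stationarity, we may replace $\bar\eta_t$ by $\bar\eta_0$ in the last term. That term then tends to $0$ as $t\to\infty$, by (A2) and bounded convergence.

Let $\ell=\limsup_k\limsup_tJf_k\le\Lambda$. This function is measurable because $Jf_k$ is continuous in $t$. We have $\limsup_tJf_k\le\limsup_tf_k$ and $A\Lambda<\infty$, so the reverse Fatou lemma gives $\ell\le A\ell$. Therefore
$$\ell\le A^{n+1}\Lambda\le M^n[\Lambda\beta]\,w\to0 .$$
The claim now follows from (2), the reverse Fatou lemma with majorant $c_j\Lambda$, and $\langle c_j,\xi^k_t\rangle\to0$. ∎

**Convergence.** Apply Lemma 2 with $Z^k=\eta$ and $\varepsilon_k=0$. Every solution converges in law to $\pi$.

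**The law $\pi$ is stationary for $L$.** In the filtration $(\mathcal G_t)$, the births of $\bar\eta$ have intensity $\lambda(x,\bar\eta_{t-})\beta(dx)$, and its deaths have intensity $\bar\eta_{t-}(dx)$. For $F=e^{-\langle\phi,\cdot\rangle}$, the increment $F(\bar\eta_1)-F(\bar\eta_0)$ is the sum of its jumps. Their absolute values have expected sum at most $2\int\phi\Lambda\,d\beta$. Taking expectations gives $0=\int LF\,d\pi$.

**It is the only one.** Let $\mu$ be stationary for $L$, and let $\zeta$ have law $\mu$. Written out, stationarity says
$$E\Big[e^{-\langle\phi,\zeta\rangle}\langle e^\phi-1,\zeta\rangle\Big]=E\Big[e^{-\langle\phi,\zeta\rangle}\int(1-e^{-\phi(x)})\lambda(x,\zeta)\,\beta(dx)\Big].\tag{5}$$
Take $\phi=\epsilon c_k$, divide by $\epsilon$ and let $\epsilon\downarrow0$. This gives $E\langle c_k,\zeta\rangle\le\int c_k\Lambda\,d\beta<\infty$. By dominated convergence, (5) for $\phi=\psi c_k$ then extends from bounded continuous $\psi\ge0$ to bounded Borel $\psi\ge0$. In particular, (5) holds for every bounded Borel $\phi\ge0$ that vanishes off $B_k$.

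Let $\zeta_k$ be the restriction of $\zeta$ to $B_k$, and let $\mu_k$ be its law. Using a regular conditional distribution, define
$$\lambda_k(x,\zeta_k)=\mathbf 1_{B_k}(x)\,E[\lambda(x,\zeta)\mid\zeta_k].$$
Let $Z^k$ solve the equation with birth rate $\lambda_k$ and initial state $\zeta_k$. Since $\int_{B_k}\Lambda\,d\beta<\infty$, it is built one atom at a time. It is a nonexplosive Markov jump process on finite configurations. Let $Q$ be its rate kernel and $R$ its total jump rate.

By (5), the finite measures $\mu_kQ$ and $R\mu_k$ have the same Laplace functional, so they are equal. This balance equation makes $Z^k$ stationary, by the following standard argument. Let $p^n_t$ be the law of $Z^k_t$ restricted to the event of fewer than $n$ jumps by time $t$. Decomposing at the last jump and using induction,
$$p^{n+1}_t=e^{-Rt}\mu_k+\int_0^te^{-R(t-s)}(p^n_sQ)\,ds\le\mu_k .$$
So the law of $Z^k_t$ is at most $\mu_k$, and hence equal to it.

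Take $g_k(x,t)=\lambda_k(x,Z^k_{t-})$ for $t>0$. For $x\in B_k$, stationarity and Jensen's inequality give
$$\varepsilon_k(x)=E|\lambda_k(x,\zeta_k)-\lambda(x,\zeta_k)|\le E|\lambda(x,\zeta)-\lambda(x,\zeta_k)|.$$
This tends to $0$ by (A2), so Lemma 2 applies. For $F=e^{-\langle\phi,\cdot\rangle}$ it yields
$$\int F\,d\mu=\lim_k\int F\,d\mu_k=\int F\,d\pi.$$
These Laplace functionals determine the law, so $\mu=\pi$. ∎

## 5. Why finiteness conditions are needed

In all three examples $\beta$ is counting measure. To avoid multiple points, replace each site by a copy of the unit interval.

**Example 1: uniqueness and ergodicity can fail with $c\equiv1$ and $M=\frac12$.** Let $S=\{1,2,\dots\}$, $c_k=\mathbf 1_{\{1,\dots,k\}}$ and
$$\lambda(n,\zeta)=\tfrac12\min\big(\zeta(\{n+1\}),\,m_n\big).$$
Conditions (A1)–(A3) hold with $a(n,n+1)=\frac12$ and $a=0$ otherwise. Condition (3.2) of [GK] holds with $\Lambda(n)=m_n/2$.

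Call an atom at site $n$ *good* if $2^{-n}<s<2^{1-n}$, $r>1$ and $u\le m_n/2$. Set $m_0=1$. Choose $m_n$ recursively, so large that site $n$ has at least $m_{n-1}$ good atoms with probability at least $1-3^{-n}$. The event $G$ that this happens at every site has probability at least $\frac12$.

Take $\eta_0=\emptyset$. The empty process is a solution. To get a second one, iterate $\Phi$ from the process that accepts all atoms with $s>0$ and $u\le\Lambda$. Since $\lambda$ is increasing, the accepted sets decrease. The decision about each atom depends on finitely many other atoms, so the limit is a solution.

On $G$, every iterate accepts every good atom. This follows by induction: the good atoms at site $n+1$ hold the rate at site $n$ at $m_n/2$ throughout $(2^{-n},1]$. So the limit is nonempty at time $1$ on $G$.

The same iteration on the whole time axis gives a stationary solution that is nonempty with probability at least $\frac12$. The empty process is also stationary. Thus Theorems 2.13, 3.3 and 3.10 of [GK] fail as printed.

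**Example 2: existence can fail without (N).** Let $S=\{1,2,\dots\}$ and $c_k\equiv1$, so that $\mathcal S$ is the discrete space of finite configurations. Put
$$\lambda(1,\cdot)=0,\qquad\lambda(n+1,\zeta)=4^n\,\mathbf 1\{\zeta(\{n\})>0\}.$$
Conditions (A1)–(A3) hold with $a(n+1,n)=4^n$ and $a=0$ otherwise, $w(n)=2^{n^2}$ and $M=\frac12$. For $\eta_0=\delta_1$, the process $\Phi\xi$ is close to $\xi$.

Consider the event that the initial point lives past time $1$ and that each site $n+1$ has an atom with $1-2^{1-n}<s<1-2^{-n}$, $r>1$ and $u\le4^n$. Its probability is $e^{-1}\prod_{n\ge1}(1-e^{-2^n/e})>0$. On this event any solution accepts all these atoms and is infinite at time $1$. So there is no $\mathcal S$-valued solution.

**Example 3: an exponential rate needs a condition on $\eta_0$.** Let $S$ be one point and let $\lambda=0$, so that $\pi=\delta_\emptyset$. Start with $\lceil e^{1/U}\rceil$ points, where $U$ is uniform on $(0,1)$. Then $P(\eta_t\ne\emptyset)\ge(1-e^{-1})/t$ for $t\ge1$.
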